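# Stable Multi Solitons of an Attractive Bose-Einstein Condensate in a Large Three-Dimensional Ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dynamical stability of $n$ equally spaced, well separated bright solitons in a ring, for every $n$ and every phase step between neighbours. The proof covers the non-polynomial Schrödinger equation (NPSE) and, whenever the single soliton is non-degenerate, the three-dimensional Gross-Pitaevskii equation (GPE). The train is stable in an explicit window of phase steps around $\pi$, which is opened by the transverse motion. In the NPSE the nodal $n$-peak soliton is stable on large rings for all couplings $g<4n/3$, and it exists on no ring beyond this value. For two peaks this doubles the stability range reported from simulations.

**Keywords:** Matter waves; Soliton trains; Bogoliubov spectrum

**PACS numbers:** 03.75.-b; 03.75.Lm

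Experiments with attractive Bose-Einstein condensates have produced both isolated bright solitons and soliton trains [1,2]. Salasnich [3] and Parola *et al.* [4] studied such a condensate in a ring by means of the NPSE [5]. Their simulations indicated that the nodal two-peak soliton is stable only below the upper existence curve of the one-peak soliton, a curve that tends to $g=4/3$ for large rings.

The rigorous stability results available in three dimensions concern a single peak, in a cylinder [6,7] or in a torus [8]. Periodic trains are well understood for the integrable 1D GPE [9,10], where nodal trains are unstable against perturbations whose period is a large multiple of their own [9]. That a non-cubic nonlinearity can stabilize a train is known from formal asymptotics [11] and from numerical work in optics [12]. We know of no stability proof for a multi-peak state of the NPSE or of the 3D GPE.

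Here we give such a proof, with a sharp criterion that is uniform in the number of peaks. We reduce the Bogoliubov problem to a $2\times2$ matrix for positions and phases, of the kind derived formally by Arnold [11]. We then control the rest of the spectrum by counting negative-energy modes, an idea developed in [13].

We use the transverse oscillator units of [3] and, as there, model the ring by periodic conditions in $z$ with period $L=2\pi R$. The wave function is normalized to $\int|\psi|^2=g=2(N-1)|a_s|/a_\perp$. Both models read
$$2i\partial_t\psi=\left[-\partial_z^2+H+2-F(|\psi|^2)\right]\psi,\qquad F=dG/d\rho. \tag{1}$$
For the 3D GPE, $H=-\nabla_\perp^2+r^2-2$ and $G=2\pi\rho^2$. For the NPSE, $H=0$ and $G=2\rho(1-\sqrt{1-\rho})$ with $\rho<1$. Let $h$ be the normalized ground state of $H$, with $h=1$ for the NPSE.

Stationary states $e^{-i\mu t}\phi$ satisfy
$$-\phi''+K^2\phi=F(|\phi|^2)\phi,\qquad K^2=H+\omega,\qquad \omega=\kappa^2=2-2\mu, \tag{2}$$
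where a prime means $\partial_z$. The energy norm is $\|w\|^2=\|w'\|_2^2+\|Kw\|_2^2$. Solutions of (1) are understood to be continuous in this norm and to conserve energy and $\int|\psi|^2$.

Consider a family of positive even solitons $Q$ of (2) on the whole axis, $C^1$ in $\omega>0$ in the energy norm. We call it *regular* if
$$L_+=-\partial_z^2+K^2-F(Q^2)-2Q^2F_\rho(Q^2)$$
has exactly one negative eigenvalue and its kernel is spanned by $Q'$. We set
$$M=\int Q^2,\qquad \beta=\frac{2\omega M_\omega}{M},\qquad A=\frac1{2\kappa}\int e^{\kappa z}\,h\,F(Q^2)Q>0 .$$

For the NPSE the soliton obeys $Q'^2=2Q^2(\sqrt{1-Q^2}-\mu)$, with $0<\kappa<\sqrt2$. The whole family is regular by Sturm's theorem, because $Q'$ has one zero. Integration gives
$$M=2\kappa-\tfrac23\kappa^3\le\tfrac43,\qquad \beta=\frac{3(1-\kappa^2)}{3-\kappa^2}. \tag{3}$$
For the 3D GPE it is proved in [7] (see also [6]) that, for all sufficiently small $\omega$, the positive soliton forms a regular family with $M_\omega>0$, and that $M\to0$ as $\omega\to0$.

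Take $\omega$ in a compact interval of a regular family. Let $n\ge2$, $L=2n\ell$ and $\alpha=2\pi m/n$ with $m$ an integer. Our results, valid for large $\ell$, are the following.

**i)** Equation (2) has an $n$-peak solution with $\phi(z+2\ell)=e^{i\alpha}\phi(z)$. It is continuous in $\omega$ and tends to $Q$ on the cell $|z|<\ell$ as $\ell\to\infty$, so that $g/n\to M$. It is the nodeless soliton for $\alpha=0$ and the nodal soliton for $\alpha=\pi$.

**ii)** All its Bogoliubov frequencies are real if
$$\beta>0\quad\text{and}\quad \cos\alpha<-\frac{2\sqrt\beta}{1+\beta}. \tag{4}$$
In that case a solution of (1) starting at a small energy distance $\sigma$ from $\phi$ stays within $C\sigma$ of $\phi$, up to a phase and a translation, for $|t|\le c/\sigma$. Here $c$ and $C$ depend on $\phi$.

**iii)** It has an exponentially growing mode if $\beta<0$, or if $\beta>0$ and the second inequality in (4) is strictly reversed.

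**iv)** In cases ii) and iii), for each $\theta=2\pi q/n$ with $q=1,\dots,n-1$, there are slow frequencies
$$\Omega=\pm Ae^{-\kappa\ell}\sin\frac\theta2\left[\sqrt{8\kappa^3x/M}+o(1)\right],$$
where $x$ is either root of
$$\beta x^2+(1+\beta)\,x\cos\alpha+1=0. \tag{5}$$

**v)** In both models $\beta<1$. Hence (4) holds in an open window around $\alpha=\pi$ whenever $\beta>0$.

The required size of $\ell$ is uniform on compact sets of $(\omega,\alpha)$ that satisfy the hypotheses. It does not depend on $n$.

For the NPSE, Eq. (3) turns (4) into
$$\kappa<1,\qquad \cos\alpha<0,\qquad |\sin\alpha|<\frac{\kappa^2}{3-2\kappa^2}. \tag{6}$$
Since $M$ increases from $0$ to $4/3$ on $0<\kappa<1$, continuity in $\omega$ lets us prescribe $g$. Thus, for even $n$ and any $0<g<4n/3$, *every sufficiently large ring carries a stable nodal $n$-peak soliton*.

We prove below that, for every $R$, nodal $n$-peak solutions of the NPSE have $g<4n/3$, and one-peak solutions have $g\le4/3+\pi/(2R)$. The first bound shows that our range is optimal. The second shows that for $4/3<g<8/3$ and large $R$ the nodal two-peak soliton is stable where no one-peak soliton exists. The restriction reported in [3,4] therefore fails on large rings.

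For the 3D GPE we obtain, with no further hypothesis, a number $g_0>0$ such that the nodal $n$-peak soliton is stable on large rings for every even $n$ and $0<g<ng_0$.

We begin the proof with existence. Norms refer to the cell unless stated otherwise, and $o(1)$ means a quantity that vanishes as $\ell\to\infty$, uniformly in $\omega,\alpha,\theta$. Let $\eta(z/\ell)$ be an even cutoff, equal to $1$ for $|z|<\ell/3$ and to $0$ for $|z|>2\ell/3$, with $\eta$ and $\tilde\eta=\sqrt{1-\eta^2}$ smooth. Consider the action $\mathcal S(w)=\|w\|^2-\int G(|w|^2)$ on the functions with
$$w(\ell)=e^{i\alpha}w(-\ell),\qquad w(-z)=\overline{w(z)} .$$
Its gradient at $\eta Q$ is $o(1)$.

Its Hessian at $\eta Q$ has a uniformly bounded inverse. Otherwise there would be approximate null vectors with $\|w\|=1$ and $\ell\to\infty$. A weak local limit lies in the kernel of the Hessian at $Q$. This kernel is spanned by $Q'$ and $iQ$, because $L_-=-\partial_z^2+K^2-F(Q^2)$ has the ground state $Q$ at zero energy. Both vectors are odd under $w\mapsto\overline{w(-z)}$, so the limit vanishes. The potential terms of the Hessian are localized and compact, so they tend to zero. This forces $\|w\|\to0$, a contradiction.

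By Sobolev's inequality the Hessian is Lipschitz near $\eta Q$, uniformly in $\ell$. The contraction principle then gives a locally unique critical point $\phi$, continuous in $\omega$, with $\|\phi-\eta Q\|=o(1)$. Since $\mathcal S$ is invariant under the reflection, $\phi$ extends to a solution of (2) on the ring.

Next we find the values of $\phi$ midway between two peaks. Testing (2) with $e^{\kappa|z|}\phi$ gives, for $w=e^{\kappa|z|/2}\phi$,
$$\tfrac34\|w\|^2\le\|w\|^2-\tfrac{\kappa^2}4\|w\|_2^2=\int F(|\phi|^2)|w|^2\le C+\tfrac14\|w\|^2 .$$
The last step holds because $F\le C|\phi|^2$ and $\phi$ is small in $L^4$ outside a fixed interval of $z$. The same argument, with a truncated weight, gives exponential decay of $Q$ and $Q'$. The embedding of the energy space in $L^6$ now shows that $f=F(|\phi|^2)\phi$ obeys
$$\|e^{3\kappa|z|/2}f\|_2\le C. \tag{7}$$

Expand in real eigenfunctions of $K$, with eigenvalues $\kappa=\kappa_0<\kappa_1\le\dots$; for the NPSE only $j=0$ occurs. Each $\phi_j$ is the convolution of $f_j$ with $e^{-\kappa_j|z|}/2\kappa_j$. Put $T_j=\int_0^\infty e^{-\kappa_jt}f_j(\ell-t)\,dt$. Since $f(\ell+t)=e^{i\alpha}\overline{f(\ell-t)}$,
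$$\phi_j(\ell)=\frac{e^{i\alpha/2}}{\kappa_j}\,\mathrm{Re}\,(e^{-i\alpha/2}T_j),\qquad \phi_j'(\ell)=-ie^{i\alpha/2}\,\mathrm{Im}\,(e^{-i\alpha/2}T_j). \tag{8}$$
Set $\epsilon=Ae^{-\kappa\ell}$. By (7) and $\phi\to Q$, we have $T_0=2\kappa\epsilon(1+o(1))$. For $\kappa<\gamma<\min(\kappa_1,3\kappa/2)$, the Schwarz inequality and (7) give
$$\sum_{j\ge1}\kappa_j|T_j|^2\le Ce^{-2\gamma\ell}=o(\epsilon^2).$$
Finally $\phi''(\ell)=K^2\phi(\ell)-f(\ell)$, and $f(\ell)=O(\epsilon^3)$ in the transverse $L^2$ norm by Sobolev's inequality.

From now on we view $\phi$ as a real two-component field, with basis $e_1,e_2$, and write $J$ for multiplication by $i$. The symbol $i$ is reserved for the complex amplitudes of normal modes. Scalar products are antilinear in the first entry. The linearized equation is
$$2J\partial_tw=\mathcal Lw,\qquad \mathcal L=-\partial_z^2+K^2-F(|\phi|^2)-2F_\rho(|\phi|^2)\,\phi\phi^T .$$
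The operator $\mathcal L$ annihilates $Z_1=\phi'$ and $Z_2=J\phi$. Define transverse functions $D_k,N_k$ by
$$Z_k(\pm\ell)=\epsilon\,e^{\pm\alpha J/2}D_k,\qquad Z_k'(\pm\ell)=\epsilon\kappa\,e^{\pm\alpha J/2}N_k .$$
By (8), *each $D_k$ is exactly parallel to $e_2$ and each $N_k$ to $e_1$*. The estimates on $T_j$ give
$$\begin{aligned}D_1&\to2\kappa\sin\tfrac\alpha2\,he_2,& N_1&\to N_1^0=2\kappa\cos\tfrac\alpha2\,he_1,\\ D_2&\to2\cos\tfrac\alpha2\,he_2,& N_2&\to N_2^0=-2\sin\tfrac\alpha2\,he_1 .\end{aligned} \tag{9}$$
The $D_k$ converge in the norm $\|K^{1/2}\cdot\|_2$, in which boundary values of $w$ are bounded by $C\|w\|$. The $N_k$ converge in the dual norm.

Let $E(v,w)$ be the form of $\mathcal L$ on the cell, with kinetic term $\langle v',w'\rangle$. For every $w$, with no boundary condition,
$$E(w,w)\ge c\|w\|^2-C\left(|\langle p,w\rangle|^2+|\langle Z_1,w\rangle|^2+|\langle Z_2,w\rangle|^2\right), \tag{10}$$
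where $p$ is the ground state of $L_+$ times $e_1$. If $\beta>0$ we may take $p=\phi$ instead.

To see this, note that on the whole axis the operator is $L_+\oplus L_-$, and the first version follows from regularity. The second is Weinstein's lemma [14]: $L_+$ is coercive on the complement of $Q$ and $Q'$ when $\langle Q,L_+^{-1}Q\rangle=-M_\omega/2$ is negative. Both pass to the cell through
$$E(w,w)=E(\eta w,\eta w)+E(\tilde\eta w,\tilde\eta w)+o(1)\|w\|^2,$$
since the potential is $o(1)$ on the support of $\tilde\eta$.

For $\alpha=0$ or $\pi$, uniqueness makes $\phi$ real, and $\phi(\pm\ell)=0$ if $\alpha=\pi$. Applied to the $e_2$ component, (10) shows that $\phi$ is the ground state of $-\partial_z^2+K^2-F(\phi^2)$ on the cell, with periodic or Dirichlet conditions respectively. Hence $\phi>0$ inside the cell, which completes i).

We turn to the Bogoliubov modes $e^{i\nu t/2}W$, which satisfy $\mathcal LW=i\nu JW$ and have frequency $\Omega=\nu/2$. They split into $n$ Bloch sectors $X_\theta$, with $\theta=2\pi q/n$ and $0\le q<n$. A function $w$ on the cell belongs to $X_\theta$ if, for some $w_0$,
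$$w(\pm\ell)=e^{\pm i\theta/2}e^{\pm\alpha J/2}w_0 .$$
The modes are the null vectors on $X_\theta$ of the form $B(v,w)=E(v,w)-\nu\langle v,iJw\rangle$. Fix $\theta\ne0$ and put $\delta=\epsilon\sin(\theta/2)$ and $\nu=\delta\tau$, with $\tau$ in a fixed complex disc. The factor $\sin(\theta/2)$ in this scale is what makes the estimates independent of $n$.

We first adapt the zero modes to this sector. Let $\chi_k$ solve $\chi''=K^2\chi$ with
$$\chi_k(\pm\ell)=ie^{\pm i\theta/2}e^{\pm\alpha J/2}(N_k^0\pm D_k).$$
Then $V_k=Z_k/\delta+\chi_k$ belongs to $X_\theta$, with $w_0=\cot(\theta/2)D_k+iN_k^0$. By (9), $\chi_k$ is bounded in the energy norm and equals, up to $o(1)$, a combination of the two boundary layers $he^{-\kappa(\ell\mp z)}$. Integration by parts gives, for any $w$ on the cell,
$$E(w,\chi_k)=\kappa\sum_\pm\langle w(\pm\ell),\chi_k(\pm\ell)\rangle+o(1)\|w\|,$$
$$E(w,Z_k)=\epsilon\kappa\sum_\pm\pm\langle w(\pm\ell),e^{\pm\alpha J/2}N_k\rangle ,$$
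and the second formula is exact.

For $w\in X_\theta$ these expressions equal $2i\kappa\langle w_0,N_k^0\rangle+o(1)\|w\|$ and $-2i\kappa\delta\langle w_0,N_k\rangle$. Therefore
$$E(w,V_k)=o(1)\|w\|,\qquad w\in X_\theta. \tag{11}$$
The same formulas give
$$E(V_k,Z_l)/\delta=-2\kappa\langle N_k^0,N_l\rangle,\qquad E(Z_k,\chi_l)/\delta=-2\kappa\langle N_k,N_l^0\rangle,$$
$$E(\chi_k,\chi_l)=2\kappa\langle N_k^0,N_l^0\rangle+2\kappa\langle D_k,D_l\rangle+o(1).$$
In the first line the terms in $\cot(\theta/2)$ vanish identically, because $\langle D_k,N_l\rangle=0$. Adding the three contributions and using (9),
$$E(V_k,V_l)=\Gamma_{kl}+o(1),\qquad \Gamma=8\kappa\begin{pmatrix}-\kappa^2\cos\alpha&\kappa\sin\alpha\\ \kappa\sin\alpha&\cos\alpha\end{pmatrix}. \tag{12}$$

We now include the inertia of the solitons. Let $Y_1=-\frac z2Q\,e_2$ and $Y_2=\partial_\omega Q\,e_1$. The identities $L_-(zQ)=-2Q'$ and $L_+\partial_\omega Q=-Q$ imply
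$$E(w,\eta Y_k)=\langle w,JZ_k\rangle+o(1)\|w\|,\qquad \langle JZ_k,\eta Y_l\rangle=\Delta_{kl}+o(1),$$
where $\Delta=\mathrm{diag}(M/4,-M_\omega/2)$. Set $U_k(\tau)=V_k+i\tau\eta Y_k$. With (11) we find
$$B(w,U_k)=o(1)\|w\|,\qquad w\in X_\theta. \tag{13}$$

The products $\langle Z_k,JZ_l\rangle$ vanish exactly. For $k=l$ this follows from antisymmetry, and for $k\ne l$ from $\int(|\phi|^2)'=0$. Also $\langle Z_k,J\chi_l\rangle=o(1)$. Hence (11)–(13) yield
$$B\big(U_k(\bar\tau),U_l(\tau)\big)=\Gamma_{kl}-\tau^2\Delta_{kl}+o(1). \tag{14}$$

Let $X_\theta^\perp$ be the subspace of $X_\theta$ orthogonal to $Z_1$ and $Z_2$. It is complementary to the span of the $U_k$, because $\delta\langle Z_k,U_l\rangle=\langle Z_k,Z_l\rangle+o(1)$. By (10), $E$ is uniformly coercive on a hyperplane of $X_\theta^\perp$. It is also uniformly negative on an $o(1)$ correction of $\eta Qe_1$ lying in $X_\theta^\perp$, since $\langle Q,L_+Q\rangle=-2\int F_\rho Q^4<0$.

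By the min-max principle, $E$ on $X_\theta^\perp$ has one negative direction and a uniformly bounded inverse. The form $B$ differs from $E$ by $O(\delta)$, so it too is uniformly invertible there. We can thus eliminate the component in $X_\theta^\perp$ exactly. By (13) and (14), the resulting Schur complement is a $2\times2$ matrix
$$S(\tau)=\Gamma-\tau^2\Delta+o(1).$$
It is analytic in $\tau$, satisfies $S(\bar\tau)=S(\tau)^*$, and is singular precisely when $\nu=\delta\tau$ is an eigenvalue. A direct computation gives
$$\det(\Gamma-\tau^2\Delta)=-64\kappa^4\left[\beta x^2+(1+\beta)x\cos\alpha+1\right],\qquad x=\frac{M\tau^2}{32\kappa^3}.$$
Rouché's theorem proves iv). Under the hypotheses of iii), Eq. (5) has a negative or non-real root. Then $\det S$ has a conjugate pair of non-real zeros, which proves iii).

Assume now (4). Equation (5) has two distinct positive roots. Since $\det S$ is real on the real axis, it has four corresponding simple real zeros. We must show that no other part of the spectrum is unstable.

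Let $\xi$ be a unit null vector of $S$ at one of these zeros, and $W$ the associated mode. Differentiating the Schur complement gives $\langle\xi,\partial_\tau S\,\xi\rangle=-\delta\langle W,iJW\rangle$. By Cauchy's estimate, $\partial_\tau S=-2\tau\Delta+o(1)$. Therefore
$$E(W,W)=\delta\tau\langle W,iJW\rangle=2\tau^2\langle\xi,\Delta\xi\rangle+o(1).$$
The limiting null vectors for the two roots form a $\Delta$-orthogonal basis, and $\Delta$ is indefinite because $\beta>0$. So one root has $\langle\xi,\Delta\xi\rangle<0$ and provides two modes of negative energy. They are $E$-orthogonal, since their frequencies are real and distinct.

On the other hand $\det\Gamma=-64\kappa^4<0$, so $S(0)$ has one eigenvalue of each sign. Thus $E$ is non-degenerate on $X_\theta$ and has exactly two negative directions, one from $S(0)$ and one from $X_\theta^\perp$. The two modes exhaust them. It follows that $E$ is positive on their $E$-orthogonal complement, and coercive there, being a compact perturbation of $\|w\|^2$.

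We now work on the whole ring. Let $W_b$, $b=1,\dots,2n-2$, be all these negative modes, with real eigenvalues $\nu_b\neq0$. Put $a_b(w)=\langle W_b,iJw\rangle=E(W_b,w)/\nu_b$. In the sector $\theta=0$ we use (10) with $p=\phi$. Summing over the sectors, we obtain for all $w$ orthogonal to $Z_1$ and $Z_2$
$$c\|w\|^2\le E(w,w)+C|\langle\phi,w\rangle|^2+C\sum_b|a_b(w)|^2 . \tag{15}$$

Suppose that a mode $W$ has non-real $\nu$. Then $E(W,W)=\nu\langle W,iJW\rangle$ forces $E(W,W)=0$. The relation $(\nu-\nu_b)a_b(W)=0$ gives $a_b(W)=0$, and $E(Z_2,W)=0$ gives $\langle\phi,W\rangle=0$. Subtracting multiples of $Z_1$ and $Z_2$ changes none of these quantities. By (15), $W$ is a combination of $Z_1$ and $Z_2$, so $\nu=0$, a contradiction. All frequencies are therefore real.

For the nonlinear bound write $\psi=e^{(\vartheta-\mu t)J}(\phi+w)(z-\zeta)$. The implicit function theorem fixes $\vartheta(t)$ and $\zeta(t)$ by the conditions $w\perp Z_1,Z_2$. In the dual of the energy space,
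$$2J\dot w=\mathcal Lw+2\dot\vartheta(\phi+w)+2\dot\zeta J(\phi+w)'+O(\|w\|^2).$$
Pairing with $JZ_1$ and $JZ_2$ gives $\dot\vartheta,\dot\zeta=O(\|w\|)$. The vectors $\phi$ and $J\phi'$ lie in $X_0$, so pairing with $W_b$ gives $2\dot a_b=i\nu_ba_b+O(\|w\|^2)$. Hence $d|a_b|^2/dt=O(\|w\|^3)$.

Conservation of $\mathcal S$ and of $\int|\psi|^2$ gives $E(w,w)=O(\sigma^2+\|w\|^3)$ and $\langle\phi,w\rangle=O(\sigma+\|w\|^2)$. If $y$ is the supremum of $\|w\|$ up to time $t$, then (15) yields
$$y^2\le C\sigma^2+C(1+|t|)y^3 .$$
By continuity, $y\le C'\sigma$ for $|t|\le c/\sigma$. This completes ii).

Statement v) follows from (3) for the NPSE. For the 3D GPE put $P=4\pi\int Q^4$, with all integrals over the whole cylinder. We have $L_+Q=-8\pi Q^3$ and $L_+(zQ')=-2Q''$. The symmetry of $L_+$ on these two vectors gives $\|Q'\|_2^2=P/4$. Testing (2) with $Q$ then gives
$$\tfrac34P=\omega M+\langle Q,HQ\rangle .$$
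On the pair $Q+zQ'$, $\partial_\omega Q$ the form of $L_+$ has the matrix
$$-\begin{pmatrix}3P/4&M/2\\ M/2&M_\omega/2\end{pmatrix}.$$
It cannot be negative definite, because $L_+$ has only one negative eigenvalue. Therefore $3PM_\omega\le2M^2$, that is,
$$\beta\le\frac{\omega M}{\omega M+\langle Q,HQ\rangle}<1 .$$
The last inequality is strict: $\langle Q,HQ\rangle=0$ would make $Q$ the product of $h$ and a function of $z$, and (2) would then require $h^3\propto h$.

It remains to prove the two NPSE bounds valid for every radius. The first refines the large-$R$ existence range noted in [4]. For a real solution put $\rho=\phi^2$, with maximum $\rho_+<1$. Then $\phi'^2=\omega\rho-G(\rho)+b$ with $b$ constant, and each peak contributes $\int\sqrt\rho\,d\rho/|\phi'|$ to $g$. The isolated soliton with the same peak density has $\phi'^2=\rho G(\rho_+)/\rho_+-G(\rho)$ and norm at most $4/3$.

A nodal solution has $b>0$, so its $\phi'^2$ exceeds the soliton value by $b(1-\rho/\rho_+)$. Each peak thus contributes less than $4/3$, and $g<4n/3$.

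A nodeless one-peak solution with minimum density $\rho_-$ has
$$\phi'^2=(\rho-\rho_-)(\rho_+-\rho)\,G[\rho_-,\rho,\rho_+],$$
where the last factor is a second divided difference. It is at least $1$ and increases in each argument, since $G=\rho^2+\dots$ has non-negative Taylor coefficients. Hence $L=\int d\rho/(\sqrt\rho\,|\phi'|)\le\pi/\sqrt{\rho_-}$. Substituting $\rho=\rho_-(1-u)+\rho_+u$ and using $\sqrt\rho\le\sqrt{\rho_-}+\sqrt{\rho_+u}$,
$$g\le\pi\sqrt{\rho_-}+\int_0^1\frac{\sqrt{\rho_+u}\;du}{\sqrt{u(1-u)\,G[0,\rho_+u,\rho_+]}}\le\frac{\pi^2}{L}+\frac43 ,$$
because the integral is the norm of the isolated soliton.

In closing, we note why the transverse motion matters. For $\alpha=\pi$ the roots of (5) are $x=1$ and $x=1/\beta$. The first describes oscillations of the positions and has positive energy. The second describes exchange of atoms between peaks and has negative energy. In the 1D GPE, $\beta=1$: the two are resonant at leading order and the window (4) is empty. The transverse motion makes $\beta<1$ and separates them.

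The window also admits odd numbers of peaks, which cannot form a real nodal state. As $\kappa\to1$, condition (6) admits every $\alpha$ with $\cos\alpha<0$. So for every $n\ge2$ the NPSE has stable $n$-peak states with $g$ arbitrarily close to $4n/3$.

Some questions remain open. We give no numerical value for the minimal spacing, so small rings are not covered, and the equality cases of (4) are undecided. The nonlinear bound holds for long but finite times. For the 3D GPE the criterion applies to every regular family, but we have not proved that regularity persists up to the numerical collapse value $M\simeq1.35$ quoted in [4].
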